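# Secant varieties of Grassmann varieties without genericity: Terracini loci and maximal rank

Claude

*Autonomous unpublished manuscript*

## Introduction:

By Terracini's Lemma, the dimension of the $s$-th secant variety of a projective variety can be read from the span of $s$ general tangent spaces. For the Veronese varieties this dimension is always known [AH].

For the Grassmannian $X=G_{k,n}$ of $k$-dimensional subspaces of $\mathbb C^n$, in its Plücker embedding, put $N=\binom nk$ and $e=k(n-k)+1$. One expects $s$ affine tangent spaces to span a space of dimension $\min\{se,N\}$. Catalisano, Geramita and Gimigliano [CGG, Theorem 2.1] proved this for $k\ge3$ and $ks\le n$. Baur, Draisma and de Graaf [BDG] conjectured that for $3\le k\le n/2$ there are only four exceptions. Progress was made in [AOP], [Bo] and [MR], and Blomenhofer and Casarotti [BC] obtained the expected dimension whenever $|s-N/e|\ge e$.

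All of these results concern general points and general tensors. In this paper we drop the word "general" in two ways.

First we ask how special $s$ points must be for the expected dimension to fail. The tuples for which it fails form the *Terracini locus* $\mathcal T_s\subset X^s$, in the terminology of Ballico and Chiantini [BaC]. The theorem of [CGG] and its successors say that $\mathcal T_s$ has codimension at least one. For Grassmannians the locus itself has been determined, to our knowledge, only for $s=2$ [GS]. In Section 4 we prove that, for $6\le k\le n/2$ and apart from finitely many Grassmannians,
$$
\operatorname{codim}\mathcal T_s=\min\{\,N-se+1,\ (k-2)(n-k-2)\,\}\qquad\text{for every } 2\le s\le N/e .
$$
When the second number is the smaller one we identify the largest components. When the first is smaller by at least two, we show that $\mathcal T_s$ is irreducible and normal.

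Second, we ask how many decomposable vectors are needed to write *every* exterior vector. This is Question 1 of [CGG]. The known bound is twice the typical rank [BT], lowered by one in [BHMT]. In Section 5 we remove the factor two: for all $3\le k\le n/2$ and $n$ large, the maximal rank is at most $(1+n^{-1/30})N/e$. So the maximal and typical ranks are asymptotically equal. Section 6 lists what we have not been able to prove.

The method is as follows. A large family of dependent tangent spaces forces a tangent hyperplane to have a degenerate Hessian at most of the points involved in the dependence. This is a form of Terracini's argument on contact loci (see [CC]). We bound the number of degenerate Hessians by letting points collide in threes. Collisions of double points were studied in [Ga] and applied to secant varieties in [GO]; what we use is that the limit has moduli. The limit spaces are controlled by the stationarity argument of Ådlandsvik [Å], Nenashev [Ne] and [BC]. For the maximal rank, that argument is applied to a linear relation among decomposable vectors whose tangent spaces are almost independent.

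## 1. Preliminaries, Hessians and General Translates.

We work over $\mathbb C$. Let $\dim V=n$ (this is $n+1$ in [CGG]), let $3\le k\le n/2$, and let $X=G_{k,n}\subset\mathbb P(\wedge^kV)$. We write $X^s$ for the Cartesian power, and we put
$$
m=k(n-k),\qquad e=m+1,\qquad N=\binom nk,\qquad c=(k-2)(n-k-2)=m-2n+4 .
$$
"$n$ large" always means that $n$ exceeds an absolute constant, independent of $k$ and $s$. As in [CGG], $D(k,n)$ is the least number of decomposable summands that suffices for every vector of $\wedge^kV$, and $E(k,n)$ is the least number that suffices for a general one. Clearly $N/e\le E(k,n)\le D(k,n)$.

For $x\in X$ we use the subspaces
$$
\hat x=\wedge^kx\ \subset\ T_x=\wedge^{k-1}x\wedge V\ \subset\ O_x=\wedge^{k-2}x\wedge\wedge^2V .
$$
Here $T_x$ is the affine tangent space, of dimension $e$, and $\dim O_x=e+\binom k2\binom{n-k}2\le e^2/2$.

Choose a basis $v_1,\dots,v_k$ of $x$ and a complement $Q$ of $x$. A linear form $h$ on $\wedge^kV$ gives a polynomial in $\tau=(\tau_1,\dots,\tau_k)\in Q^k$,
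$$
h(\tau)=h\big((v_1+\tau_1)\wedge\dots\wedge(v_k+\tau_k)\big)=h_0+h_1+\dots+h_k .
$$
Each $h_i$ is a linear combination of the $i\times i$ minors of $\tau$, and these combinations can be prescribed independently. The form $h$ kills $T_x$ if and only if $h_0=h_1=0$. In that case its *Hessian* at $x$ is the symmetric bilinear form of $h_2$ on $Q^k=T_x/\hat x$:
$$
\operatorname{Hess}_xh\,(\sigma,\tau)=\sum_{i<j}\omega_{ij}(\sigma_i\wedge\tau_j-\sigma_j\wedge\tau_i),\qquad \omega_{ij}\in\wedge^2Q^* . \tag{1}
$$
The $\omega_{ij}$ are the components of $h$ in $(O_x/T_x)^*$. We need two facts.

**(H1)** A general form (1) is nondegenerate. This is equivalent to the dual variety of $X$ being a hypersurface, which holds for $3\le k\le n-3$ by [KM].

**(H2)** If $\sigma\ne0$, the linear map $(\omega_{ij})\mapsto \operatorname{Hess}_xh(\sigma,\cdot)$ has rank at least $(k-1)(n-k-1)=m-n+1$. Indeed, suppose $\sigma_1\neq0$. Using only the $\omega_{1j}$, and restricting to $\tau_1=0$, we obtain all the forms $\sum_{j>1}\omega_{1j}(\sigma_1\wedge\tau_j)$.

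**Definition 1.1:** For $z=(x_1,\dots,x_s)\in X^s$ let
$$
K_z=\Big\{(t_i)\in\bigoplus T_{x_i}\ \Big|\ \sum t_i=0\Big\},\qquad H_z=\Big(\sum T_{x_i}\Big)^\perp\subset(\wedge^kV)^* .
$$
The elements of $K_z$ are called *relations*. Note that $\dim H_z-\dim K_z=N-se$. The *Terracini locus* $\mathcal T_s\subset X^s$ is the locus where both spaces are nonzero, with the scheme structure given by the maximal minors of $\bigoplus T_{x_i}\to\wedge^kV$. Repeated points are allowed.

Terracini's Lemma says that the $s$-th secant variety has the expected dimension if and only if $\mathcal T_s\ne X^s$. For $s\ge2$ the degeneracy locus $\mathcal T_s$ is not empty, and all its components have codimension at most $|N-se|+1$.

A basis adapted to $x$ and $y$ shows that $T_x\cap T_y\neq0$ if and only if $\dim(x\cap y)\ge k-2$. We put
$$
C_{ij}=\{z\in X^s\mid \dim(x_i\cap x_j)\ge k-2\}.
$$
This variety is irreducible of codimension $c$, and it lies in $\mathcal T_s$ when $se\le N$.

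For $t\in K_z$ and $h\in H_z$ define a cotangent vector to $X^s$ at $z$ by
$$
\beta(t,h)(\xi_1,\dots,\xi_s)=\sum_i\operatorname{Hess}_{x_i}h\,(t_i,\xi_i).
$$
If $x_i$ moves with velocity $\xi_i$ and $t_i$ moves inside $T_{x_i}$, then $h(\dot t_i)=\operatorname{Hess}_{x_i}h(t_i,\xi_i)$. So $\beta$ is the derivative of the map $\bigoplus T_{x_i}\to\wedge^kV$, taken from its kernel to its cokernel. In particular, at a point where $\min\{\dim K_z,\dim H_z\}=1$, the Zariski tangent space of $\mathcal T_s$ is the common kernel of the $\beta(t,h)$.

For a relation $t$ we put
$$
\Sigma_1(t)=\{i\mid t_i\notin\hat x_i\},\qquad \Sigma_0(t)=\{i\mid 0\ne t_i\in\hat x_i\}.
$$

**Lemma 1.2:** *Let $z$ be a general point of an irreducible subvariety $Z\subset X^s$ of codimension $\delta$, and let $t\in K_z$. Then:*

*i) $\beta(t,h)$ is conormal to $Z$ for every $h\in H_z$;*

*ii) $m\,|\Sigma_0(t)|\le\dim K_z+\delta$.*

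*Proof:* For each of the finitely many sets $\Sigma$ of indices, the relations with $t_i\in\hat x_i$ for all $i\notin\Sigma$ form a vector bundle on $Z$ near $z$. Extend $t$ to a section of the bundle belonging to $\Sigma=\Sigma_1(t)$. Differentiating along $\xi\in T_zZ$ gives $\sum\dot t_i=0$, and applying $h$ gives i).

The $\xi\in T_zZ$ with $\xi_i=0$ for all $i\notin\Sigma_0(t)$ form a space of dimension at least $m|\Sigma_0(t)|-\delta$. For such a $\xi$ every $\dot t_i$ lies in $T_{x_i}$, because either $x_i$ is stationary or $t_i$ moves on the cone over $X$. Moreover, for $i\in\Sigma_0(t)$, the class of $\dot t_i$ modulo $\hat x_i$ is a nonzero multiple of $\xi_i$. So $\xi\mapsto\dot t$ embeds this space in $K_z$. ∎

The next lemma is the stationarity argument of [BC], for several subspaces at once.

**Lemma 1.3:** *Let $U_1,\dots,U_p$ be subspaces of $\wedge^kV$ and let $u=\sum\dim U_i$. Let $S$ be a sum of general $GL(V)$-translates of them, each used any number of times, and let $\nu$ be the sum of the dimensions of the summands.*

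*i) If $\nu\le N-u^2$, the sum is direct.*

*ii) If $\nu>N+u^2$, then $S=\wedge^kV$.*

*Proof:* We claim that, if the sum is not direct, then adding $u$ general translates of each $U_i$ that occurs in it gives all of $\wedge^kV$.

Some summand $U$ meets the sum $S_0$ of the others. Let $S_j$ be obtained from $S_0$ by adding $j$ general translates of each $U_i$ that occurs in $S$. Since $1\le\dim(U\cap S_j)\le u$, there is a $j<u$ with $U\cap S_j=U\cap S_{j+1}$. Call this space $R$.

Let $U'$ be a summand of $S_j$, and let $U''$ be a new general translate of the same subspace. Then $R=U\cap(S_j+U'')$. By the symmetry between $U'$ and $U''$, the space $R$ does not change when $U'$ is replaced by $U''$. So $R$ is independent of all the summands of $S_j$. The vectors that lie in $S_j$ for a general choice of its summands therefore form a nonzero subspace. This subspace is $GL(V)$-stable, hence equal to $\wedge^kV$. The claim follows.

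The claim shows that $N<\nu+u^2$ if the sum is not direct, which is i). For ii), set aside $u$ translates of each $U_i$, or all of them if there are fewer. The remaining sum is not direct, and the claim applies to it. ∎

## 2. The "colliding" case.

In Sections 2, 3 and 4 we assume that $6\le k\le n/2$ and that $n$ is large. Then
$$
N\ge31e^5 . \tag{2}
$$
Indeed, $N\ge\binom n6$ and $e\le 10n$ for $k\le10$, while $N\ge\binom n{11}$ and $e\le n^2$ for $k\ge11$.

In the chart of Section 1, choose six independent vectors $a_1,a_2,a_3,b_1,b_2,b_3\in Q$. Let $L\subset Q^k$ be the plane spanned by
$$
a=(a_1,a_2,a_3,0,\dots,0),\qquad b=(b_1,b_2,b_3,0,\dots,0).
$$
Write $\pi(h)=h_3|_L$, a binary cubic. Define subspaces $F\subset F^+$ of $\wedge^kV$ by
$$
F^\perp=\{h\mid h_0=h_1=0,\ L\subset\ker\operatorname{Hess}_xh\},\qquad (F^+)^\perp=\{h\in F^\perp\mid\pi(h)=0\}.
$$

**Lemma 2.1:** *i) $\dim F=3e-3$ and $\dim F^+=3e+1$.*

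*ii) Let $\theta$ be a cubic on $L$ with distinct roots, and choose a basis $p,q$ of $L$ such that the roots are $p$, $q$ and $p-q$. Suppose that $h^\epsilon$ kills the tangent spaces at the points $0,\epsilon p,\epsilon q$ of the chart, and that $h^\epsilon\to h$ along a sequence of nonzero $\epsilon\to0$. Then $h\in F^\perp$ and $\pi(h)\in\mathbb C\theta$.*

*Proof:* i) By (1), a linear dependence among the $2m$ conditions $\operatorname{Hess}_xh(a,\cdot)=\operatorname{Hess}_xh(b,\cdot)=0$ is a pair $(\sigma,\tau)$ with
$$
a_i\wedge\sigma_j-a_j\wedge\sigma_i+b_i\wedge\tau_j-b_j\wedge\tau_i=0\qquad(i<j),
$$
where $a_j=b_j=0$ for $j>3$. By Cartan's lemma, $\sigma_j$ and $\tau_j$ lie in $\langle a_i,b_i,a_j,b_j\rangle$ for every $i\le3$ with $i\ne j$. Hence they vanish for $j>3$, and for $j\le3$ we can write
$$
\sigma_j=\lambda_ja_j+\mu_jb_j,\qquad \tau_j=\nu_ja_j+\rho_jb_j .
$$
The equations become $\lambda_i+\lambda_j=\rho_i+\rho_j=\mu_j+\nu_i=0$ for distinct $i,j\le 3$. Their solutions are the multiples of $(\sigma,\tau)=(b,-a)$. So $\dim F=e+2m-1=3e-3$.

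The $3\times3$ minors restrict to all four cubic monomials on $L$, which gives $\dim F^+$.

ii) The polynomial $h^\epsilon$ has no terms of degree at most one. Dividing $dh^\epsilon(\epsilon p)=0$ and $dh^\epsilon(\epsilon q)=0$ by $\epsilon$, we get $h\in F^\perp$ in the limit.

Let $p',p''$ be two of $0,p,q$, and put $g(y)=h^\epsilon(\epsilon p'+y\epsilon(p''-p'))$. This polynomial has double zeros at $0$ and $1$. The functional $g'(0)+g'(1)+2g(0)-2g(1)$ kills $1,y,y^2$ and takes the value $1$ on $y^3$. Hence
$$
0=\epsilon^3h_3^\epsilon(p''-p')+O(\epsilon^4).
$$
So $\pi(h)$ vanishes at the three roots of $\theta$. ∎

The point of the next statement is that it holds for *every* hyperplane tangent at the given points.

**Proposition 2.2:** *Suppose that $\eta=N-se$ satisfies $0\le\eta\le2e^2$, and let $z\in X^s$ be general. Then no nonzero $h\in H_z$ has a degenerate Hessian at $\eta$ or more of the points $x_i$. Moreover $K_z=0$.*

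*Proof:* The first assertion says that $\eta$ homogeneous equations have no nonzero solution in $H_z$. This forces $\dim H_z\le\eta$, which is the second assertion.

Suppose that the first assertion fails. By symmetry, and because $\mathbb P(\wedge^kV)^*$ is complete, for *every* $z$ there is then a nonzero $h\in H_z$ with degenerate Hessians at $x_1,\dots,x_\eta$.

Write $s=r+3J$ with $\eta\le r\le\eta+2$. Using (2), we have
$$
N-e^4\le3Je\le N,\qquad J\ge10e^4,\qquad r\dim O_x\le2e^4 .
$$
Fix general points $x_1,\dots,x_r$. Fix also $J$ general translates $(F_l,F_l^+,\pi_l)$ of $(F,F^+,\pi)$. Let $B$ be the closed cone of forms that kill $T_{x_1},\dots,T_{x_r},F_1,\dots,F_J$ and have degenerate Hessians at $x_1,\dots,x_\eta$.

Let the other $3J$ points collide in threes, and take a convergent subsequence of the corresponding normalized forms. Lemma 2.1 ii) gives:

$(*)$ *For general $(\theta_1,\dots,\theta_J)\in(\mathbb P^3)^J$ there is a nonzero $h\in B$ with $\pi_l(h)\in\mathbb C\theta_l$ for all $l$.*

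For $A\subset\{1,\dots,J\}$ let $B_A=\{h\in B\mid\pi_l(h)=0\text{ for all } l\in A\}$. We will show that
$$
\dim B_A\le3(J-|A|). \tag{3}
$$
This contradicts $(*)$. Indeed, consider the nonzero $h\in B$ for which $\pi_l(h)=0$ exactly when $l\in A$. The class $[h]$ determines $\theta_l$ for $l\notin A$. So these $h$ account for a subset of $(\mathbb P^3)^J$ of dimension at most $\dim B_A-1+3|A|<3J$.

To prove (3) we apply Lemma 1.3 to $O_x,F,F^+$, for which $u\le e^2$. Put $\alpha=\lfloor(3J-3e^4)/4\rfloor$.

**Case 1:** $|A|\le\alpha$.

The dimensions of the $O_{x_i}$ $(i\le r)$, the $F_l^+$ $(l\in A)$ and the $F_l$ $(l\notin A)$ add up to at most
$$
2e^4+N-3J+4|A|\le N-e^4 .
$$
So these spaces are independent. The forms that kill the $T_{x_i}$, the $F^+_l$ $(l\in A)$ and all the $F_l$ therefore make up a space of dimension $\eta+3J-4|A|$, and this space maps onto $\bigoplus_i(O_{x_i}/T_{x_i})^*$. By (H1), $B_A$ has codimension $\eta$ in it. Thus $\dim B_A=3J-4|A|$.

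**Case 2:** $\alpha<|A|\le J-2e^4$.

Apply Case 1 to a subset of $A$ with $\alpha$ elements. We get $\dim B_A\le3J-4\alpha\le3e^4+3\le3(J-|A|)$.

**Case 3:** $|A|>J-2e^4$.

The dimensions of the $F_l^+$ $(l\in A)$ and the $F_l$ $(l\notin A)$ add up to
$$
3Je-3J+4|A|>N+J-9e^4\ge N+e^4 .
$$
So these spaces span $\wedge^kV$, and $B_A=0$. ∎

## 3. The case of few points.

We call $(x_1,\dots,x_r)$ a *circuit* if the spaces $T_{x_i}$ are dependent, while any $r-1$ of them are independent. In this section we show that short circuits with more than two points are rare.

**Lemma 3.1:** *If $S\subset\wedge^kV$ is a subspace with $\dim S\le3e^3$, then the closed set $\{x\in X\mid O_x\cap S\ne0\}$ has codimension greater than $c/8$.*

*Proof:* The subspaces of a given dimension for which the conclusion fails form a closed $GL(V)$-stable subset of a Grassmannian. If this set is not empty, it contains a subspace $S$ stable under the upper triangular group for a basis $v_1,\dots,v_n$.

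To $I=\{i_1<\dots<i_k\}$ attach the vector $v_I=v_{i_1}\wedge\dots\wedge v_{i_k}$ and the partition $\lambda(I)=(i_k-k,\dots,i_1-1)$. The space $S$ is spanned by vectors $v_I$, and the set of their partitions is closed under taking subpartitions.

The locus in the statement is a union of Schubert cells, so it contains a point $[v_{I'}]$ with $|\lambda(I')|\ge m-c/8$. Hence $S$ contains a $v_I$ such that $I$ is obtained from $I'$ by changing at most two elements. The partition $\lambda=\lambda(I)$ then satisfies
$$
|\lambda|\ge m-c/8-(2n-4)=7c/8 .
$$

Its parts are at most $n-k$, so $\lambda_p\ge\big(|\lambda|-(p-1)(n-k)\big)/k$. Take $p=4$ if $6\le k\le9$, and $p=7$ if $k\ge10$. In both cases
$$
\lambda_p\ge\frac{n-k}{12}-2\ge \frac n{25}.
$$
Counting the partitions inside a $p\times\lambda_p$ rectangle, we get $\dim S\ge(n/25)^p/p!$. Since $e\le9n$ in the first case and $e\le n^2$ in the second, this exceeds $3e^3$ for $n$ large. ∎

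**Proposition 3.2:** *Let $r\le2e^2$, and let $Z\subset X^r$ be an irreducible subvariety of codimension $\delta\le c$ whose general point is a circuit. Then $r=2$ and $Z=C_{12}$.*

*Proof:* It suffices to exclude $r\ge3$. Let $z\in Z$ be general and let $0\ne t\in K_z$. Since $z$ is a circuit, every $t_i$ is nonzero and $\dim K_z\le e$.

**Case 1:** $r\ge18$.

Let $Z_i$ be the image of $Z$ in the first $i$ factors, with $Z_0$ a point. Let $\delta_i$ be the codimension in $X$ of the general fibre of $Z_i\to Z_{i-1}$, so that $\sum\delta_i=\delta$. Call $i$ *free* if $\delta_i\le c/8$. At most $7$ indices are not free.

By Lemma 1.2 ii), $|\Sigma_0(t)|\le(e+c)/m<2$. So we can choose $10$ free indices in $\Sigma_1(t)$; call them *marked*.

Consider the spaces $O_{x_i}$ for the marked indices and $T_{x_i}$ for the other free indices. Their dimensions add up to at most $3e^3$. If $i$ is free, then, given the earlier points, $x_i$ is general in a subvariety of codimension at most $c/8$. By Lemma 3.1, each of these spaces meets the sum of the earlier ones only in $0$. So they are independent.

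Thus a form that kills $T_{x_i}$ for all free $i$ can have arbitrary Hessians of the shape (1) at the marked points. The space $H_z$ has codimension at most $7e$ among such forms. By (H2), the map $h\mapsto\beta(t,h)$ on $H_z$ has rank at least
$$
10(m-n+1)-7e=c+(2m-8n-1)>c ,
$$
because $m\ge6(n-6)$. This contradicts Lemma 1.2 i).

**Case 2:** $3\le r\le17$ and $k<120$.

The tuples with $\dim\sum x_i\le rk-(k-1)$ have codimension $(k-1)(n-rk+k-1)$, which exceeds $c$ for $n$ large. So at $z$ the kernel of $\bigoplus x_i\to V$ has dimension at most $k-2$.

The image of this kernel in $x_i$ is $w_i=x_i\cap\sum_{j\ne i}x_j$. Write $x_i=w_i\oplus y_i$, so that $\dim y_i\ge2$. There is a decomposition
$$
V=y_1\oplus\dots\oplus y_r\oplus W\qquad\text{with } W\supset\textstyle\sum w_i .
$$
Grade $\wedge^kV$ by the degrees $(d_1,\dots,d_r)$ in the $y_i$. Each $T_{x_i}$ is a graded subspace, and its multidegrees satisfy $d_i\ge1$ and $\sum_{j\ne i}d_j\le1$. So a multidegree occurs in at most two of the $T_{x_i}$. A nonzero homogeneous component of $t$ is then a relation involving only two points. This is impossible in a circuit with $r\ge3$.

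**Case 3:** $3\le r\le17$ and $k\ge120$.

Call a pair $\{i,j\}$ *near* if $\dim(x_i\cap x_j)\ge k-33$. This condition has codimension $(k-33)(n-k-33)>m/2$. Two different near pairs give twice that codimension, which exceeds $c$. So $z$ has at most one near pair, and we may assume that $x_1$ belongs to none.

For each $j\ge2$, the linear forms on $V$ that vanish on $x_j$ then restrict to a subspace of $x_1^*$ of dimension at least $34$.

If $t_1\notin\hat x_1$, view its class as a nonzero map $\bar t:x_1\to V/x_1$, and choose $\psi\in(V/x_1)^*$ with $\gamma=\psi\circ\bar t\neq0$. If $t_1\in\hat x_1$, choose $\psi\in V^*$ with $\gamma=\psi|_{x_1}\ne0$.

Since $2(r-1)\le32$, we can choose $\phi_1,\dots,\phi_{k-1}\in V^*$, one at a time, so that:

- for each $j\ge2$, two of them vanish on $x_j$;
- $\gamma$ and the restrictions of the $\phi_i$ form a basis of $x_1^*$.

The form $h=\psi\wedge\phi_1\wedge\dots\wedge\phi_{k-1}$ kills $T_{x_j}$ for every $j\ge2$, while $h(t_1)\ne0$. This contradicts $\sum t_i=0$. ∎

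## 4. The Terracini loci.

We can now prove the main theorem.

**Theorem 4.1:** *There is an absolute constant $n_0$ with the following property. Let $n\ge n_0$, $6\le k\le n/2$ and $2\le s\le\lceil N/e\rceil$. Then:*

*i) $\operatorname{codim}\mathcal T_s\ge\min\{|N-se|+1,\ c\}$, with equality if $se<N+c$, and so in particular whenever $se\le N$;*

*ii) if $N-se\ge c$, the components of $\mathcal T_s$ of maximal dimension are exactly the $C_{ij}$;*

*iii) if $|N-se|\le c-3$, the scheme $\mathcal T_s$ is irreducible, normal and Cohen–Macaulay.*

*Proof:* Let $Z\subset\mathcal T_s$ be an irreducible subvariety of codimension $\delta\le c$ in $X^s$, different from all the $C_{ij}$. Let $z\in Z$ be general. We will show that
$$
\beta(t,h)\ne0\qquad\text{for all nonzero } t\in K_z,\ h\in H_z . \tag{4}
$$

First note a consequence of (4). By Lemma 1.2 i), $\beta$ maps $K_z\otimes H_z$ to a space of dimension $\delta$. By (4), its projectivized kernel misses the Segre variety $\mathbb PK_z\times\mathbb PH_z$. Hence
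$$
\delta\ \ge\ \dim K_z+\dim H_z-1\ =\ |N-se|+2\min\{\dim K_z,\dim H_z\}-1 . \tag{5}
$$

**Case 1:** $N-se<2e$.

The conormal space of $Z$ at $z$ has dimension $\delta<e$. So it projects injectively to the cotangent spaces of some $e$ of the factors. Then $Z$ dominates the product of the other $s-e$ factors, that is, those $s-e$ points are general.

Put $\eta=N-(s-e)e$. Since $-e<N-se<2e$, we have $0\le\eta\le e^2+2e$, and Proposition 2.2 applies to those points. In particular their tangent spaces are independent, so $\dim K_z\le e^2$.

Suppose that $\beta(t,h)=0$ with $t$ and $h$ nonzero. Then $h$ has a degenerate Hessian at $x_i$ for every $i\in\Sigma_1(t)$. Proposition 2.2 gives $|\Sigma_1(t)|\le\eta+e$, and Lemma 1.2 ii) gives $|\Sigma_0(t)|\le2e$. So $t$ involves at most $e^2+5e\le2e^2$ points, and these points contain a circuit.

The image of $Z$ in the factors of this circuit has codimension at most $c$. Proposition 3.2 now gives $Z\subset C_{ij}$ for some $i,j$, and hence $Z=C_{ij}$. This is a contradiction, so (4) holds.

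**Case 2:** $N-se\ge2e$.

Choose $s'>s$ with $e\le N-s'e<2e$. The variety $Z\times X^{s'-s}$ lies in $\mathcal T_{s'}$ and falls under Case 1. Then (5) gives $\delta>e>c$. So no such $Z$ exists.

We deduce the three statements. By (5), every component of $\mathcal T_s$ other than the $C_{ij}$ has codimension at least $\min\{|N-se|+1,\ c+1\}$. Together with the upper bounds recalled after Definition 1.1, this proves i) and ii).

In iii), $\mathcal T_s$ is a degeneracy locus of the expected codimension $|N-se|+1$ in a smooth variety, so it is Cohen–Macaulay.

Let $Z$ be an irreducible subvariety of codimension at most one in $\mathcal T_s$. Then $\delta\le|N-se|+2<c$, so (5) gives $\min\{\dim K_z,\dim H_z\}=1$. By (4), the covectors $\beta(t,h)$ span a space of dimension $|N-se|+1$. So $\mathcal T_s$ is smooth at $z$. By Serre's criterion, $\mathcal T_s$ is normal.

Finally, each component of $\mathcal T_s$ is $GL(V)$-stable, so it contains the unique point of $X^s$ fixed by a given Borel subgroup. Thus $\mathcal T_s$ is connected. Being normal, it is irreducible. ∎

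**Corollary 4.2:** *With $k,n,s$ as above, let $Z\subset X^s$ be any irreducible subvariety of codimension less than $\min\{|N-se|+1,c\}$. Then the tangent spaces at a general point of $Z$ span a space of dimension $\min\{se,N\}$.*

The case $Z=X^s$ is the conclusion of [CGG, Theorem 2.1 ii)] for these Grassmannians, without the hypothesis $ks\le n$.

## 5. The maximal rank.

We now allow every $k\ge3$. From the previous sections we use only Lemma 1.3.

**Theorem 5.1:** *Let $n$ be large, $3\le k\le n/2$ and $s\ge\lfloor(1+n^{-1/30})N/e\rfloor$. Then every vector of $\wedge^kV$ is a sum of $s$ nonzero decomposable vectors whose tangent spaces span $\wedge^kV$. In particular*
$$
\frac Ne\ \le\ E(k,n)\ \le\ D(k,n)\ \le\ (1+n^{-1/30})\frac Ne .
$$
*If the given vector is real, the summands can be chosen real.*

*Proof:* It is enough to find such a decomposition of the *zero* vector, with $s_0\le s$ summands. Indeed, let $\hat X$ be the cone over $X$ with its vertex removed. At that decomposition the addition map $\hat X^{s_0}\to\wedge^kV$ is a submersion. So the image of the set where the map is a submersion contains a neighbourhood of $0$. This image is stable under nonzero scalars, so it is all of $\wedge^kV$. To get exactly $s$ summands, first subtract any $s-s_0$ nonzero decomposable vectors.

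We begin with a short relation, which comes from the duality of Reed–Muller codes. Let $M=3d+1$ and $r=2^M$, where $d$ is chosen so that $n^{0.48}/8<r\le n^{0.48}$. Put
$$
w=\sum_{i\le d}\binom Mi\ \le\ (27/4)^{M/3}\ \le\ r^{0.92},
$$
where the first inequality is the usual entropy bound. Decompose
$$
V=Y\oplus A_1\oplus A_2\oplus A_3\oplus R,\qquad\dim Y=k-3,\qquad\dim A_i=w ,
$$
and let $y$ generate $\wedge^{k-3}Y$.

For $\xi\in\{\pm1\}^M$, let $a_i(\xi)\in A_i$ be the vector whose coordinates are the squarefree monomials of degree at most $d$ in $\xi$. Put
$$
p_\xi=\xi_1\cdots\xi_M\ \ y\wedge a_1(\xi)\wedge a_2(\xi)\wedge a_3(\xi),
$$
and let $x_\xi\in X$ be the corresponding point. A monomial of degree at most $3d<M$ omits some variable, so its product with $\xi_1\cdots\xi_M$ sums to zero over $\{\pm1\}^M$. Therefore
$$
\sum_\xi p_\xi=0 . \tag{6}
$$

Let $U=\sum_\xi T_{x_\xi}$ and $u=\dim U\le re$. The space $U$ contains $\big(\sum_\xi\wedge^{k-1}x_\xi\big)\otimes R$. The space in brackets is the direct sum of:

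- the three spans $y\otimes\langle a_i(\xi)\otimes a_j(\xi)\rangle$, for $i<j$;
- $k-3$ copies of the span of the $a_1(\xi)\otimes a_2(\xi)\otimes a_3(\xi)$.

The dimension of such a span equals the dimension of the space of its coordinate functions on $\{\pm1\}^M$. In each case these functions include all the squarefree monomials of degree at most $2d$. These monomials are linearly independent, and there are $r-w$ of them. Hence
$$
u\ \ge\ k(r-w)(n-k-3w)\ =\ \big(1-O(n^{-0.038})\big)\,re ,
$$
uniformly in $k$.

By Lemma 1.3 ii), $J=\lfloor N/u\rfloor+u+1$ general translates of $U$ span $\wedge^kV$. Adding the corresponding translates of (6), we write $0$ as a sum of $s_0=rJ$ nonzero decomposable vectors whose tangent spaces span.

It remains to estimate $s_0$. We have $e^2/N=O(1/n)$. This is clear for $k=3,4$, and for $k\ge5$ it follows from $N\ge\binom n5$ and $e\le n^2$. So
$$
\frac{s_0e}N\ \le\ \frac{re}u+\frac{2r^2e^2}N\ =\ 1+O(n^{-0.038}).
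$$
Since $0.038>1/30$, we get $s_0\le s$ for $n$ large.

The relation (6) is real and the translates can be chosen real, so the same proof works over $\mathbb R$. ∎

**Corollary 5.2:** *With $k,n,s$ as in Theorem 5.1, the union of the linear spaces spanned by $s$ points of $X$ is all of $\mathbb P(\wedge^kV)$, without taking the closure. For every vector of $\wedge^kV$, the variety of its decompositions of length $s$ has a component of the expected dimension $se-N$.*

## 6. Some Final Remarks

1) Theorem 4.1 falls short of the statement one would like, which would cover every $k\ge3$ and list the exceptions. Some exceptions must occur, since $G_{3,7}$, $G_{4,8}$ and $G_{3,9}$ have defective secant varieties [CGG]. We need $k\ge6$ for the inequality (2) and for Lemma 3.1, and we have not proved the theorem for $k=3,4,5$. The constant $n_0$ is effective, but we have not tried to make it small.

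2) For few points the formula does hold for every $k\ge3$. Suppose that $s\ge2$, $ks\le n$ and $(k-1)(n-ks+k-1)>c$. The argument of Case 2 in Proposition 3.2 shows that $\mathcal T_s$ then has codimension $c$, and that its largest components are the $C_{ij}$.

3) Some restriction is needed for $\mathcal T_s$ to have codimension $se-N+1$ when $se>N$. If $se-N=e-1$, the diagonal $x_1=x_2$ lies in $\mathcal T_s$ and has codimension $e-1$.

4) With the trivial relation $p-p=0$ in place of (6), the first paragraph of the proof of Theorem 5.1 gives the bound $D(k,n)\le2E(k,n)$ of [BT]. The gain comes from the fact that the tangent spaces in (6) are almost independent. We do not know the true size of $D(k,n)-E(k,n)$, nor even whether it is bounded.
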